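\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ste}{\mathcal{S}}
\newcommand{\mean}{\mathcal{M}}
\newcommand{\Rey}{\mathcal{R}}
\newcommand{\test}{\mathcal{D}}
\newcommand{\bog}{\mathcal{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\sS}{\mathsf{S}}
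\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}
\title{On Leray's problem for almost periodic flows of large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Leray's problem for the 3D Navier--Stokes equations, in a reservoir
with two cylindrical exits, for a class of almost periodic fluxes that
contains, at each fixed viscosity, fluxes of arbitrarily large amplitude. No
derivative of the flux is needed, and smallness is required only in a
scale-critical norm of order $-1/2$. In particular, every Stepanov almost
periodic flux with small mean value becomes admissible when it is made to
oscillate fast enough, and the amplitude may grow like the square root of the
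frequency.

We then show that at this threshold the oscillations generate a mean flow with
Rayleigh's slip velocity. As a consequence, the order $-1/2$ is optimal for
continuous dependence on the flux.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study a viscous incompressible fluid driven, with a prescribed flux $f(t)$,
through a bounded reservoir and two semi-infinite straight pipes. Leray's
problem asks for a flow which, far along each pipe, approaches the
unidirectional flow with the same flux. For constant $f$ it was solved by
Amick~\cite{Ami} when $f$ is small compared with the viscosity $\nu$.
Ladyzhenskaya and Solonnikov~\cite{LS} found steady solutions for every flux,
but identified their limit at infinity only for small flux. The case of a large
constant flux remains open; see~\cite{Gal} and the recent account
in~\cite{GGKRS}.

Beir\~ao da Veiga~\cite{Bei} treated periodic fluxes, for large viscosity, and
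Pileckas~\cite{Pil} treated the initial value problem, for small data or short
times. The work closest to ours is that of Berselli and Romito~\cite{BR}. They
proved that if $f$ and $f'$ belong to the Stepanov space $\ste^2(\R)$, and if
$\nu$ is large in terms of $\|f\|_{H^1_\uloc}$, then Leray's problem has a
unique solution, almost periodic with values in $H^s$ for $s<2$. They also
constructed Besicovitch almost periodic solutions when $\nu$ is large in terms
of $\sum_\xi(1+|\xi|)|f_\xi|$, where the $f_\xi$ are the generalized Fourier
coefficients of $f$. Fluxes that are merely square integrable have been
considered for the linear problem in a straight pipe, by Pileckas and
\v{C}iegis~\cite{PC} and by Kaulakyt\.e, Kozulinas and Pileckas~\cite{KKP}.

To our knowledge, all earlier results which solve the three-dimensional
nonlinear problem for all times require the amplitude of the flux to be small.
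Here we remove this requirement for the oscillating part of the flux, and we
drop the assumption on $f'$. For example, take $f=f_0+A\cos\omega t$ with $\nu$
fixed. The conditions of~\cite{BR} force $A=O(1/\omega)$ as $\omega\to\infty$.
Ours hold as soon as
\[
  |f_0|\le c\,\nu,\qquad |A|\le c\sqrt{\nu(\nu+\omega)},
\]
where $c>0$ depends only on the domain.

\subsection{Setting of the problem}

Let $O\subset\R^3$ be a connected open set with $C^\infty$ boundary $\Gamma$.
We assume that it is the disjoint union of a bounded part $O_0$ and of two
pipes which, in their own coordinates $(x',z)$, are
\[
  O_1=D_1\times(-\infty,0),\qquad O_2=D_2\times(0,+\infty).
\]
The sections $D_i\subset\R^2$ are smooth, bounded and connected. We place the
origins so that each pipe continues straight for a unit length inside $O_0$,
and we put $z=0$ on $O_0$. The problem is
\begin{equation}\label{eq:nse}
  \begin{cases}
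    \partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \Div u=0
      &\text{in }\R\times O,\\
    u=0&\text{on }\R\times\Gamma,\\
    \int_{D_i}u_z\,dx'=f(t)&t\in\R,
  \end{cases}
\end{equation}
together with $u-w_i\to0$ as $|z|\to\infty$ in $O_i$. Here $w_i$ is the ``basic
flow'', that is, the solution in $D_i\times\R$ with flux $f$ which is parallel
to the axial unit vector $e_z$ and independent of $z$.

We measure the flux by the seminorm
\begin{equation}\label{eq:rey}
  \Rey_\nu(f):=\sup_{|I|\le1/\nu}
  \Bigl(\frac1{\nu|I|}\int_I\!\int_I\Bigl|\frac1{t-s}\int_s^tf\Bigr|^2
  ds\,dt\Bigr)^{1/2},
\end{equation}
where $I$ ranges over intervals. For constant $f$ this is the usual Reynolds
number $|f|/\nu$. In general it is a local form of the quantity by which
Strichartz~\cite{Str} characterized functions with half a derivative in BMO,
applied to a primitive of $f$. It therefore has order $-1/2$ in time. This is
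the critical order for a velocity, as order $-1$ in space is in the theorem of
Koch and Tataru~\cite{KT}. Hardy's inequality gives
\begin{equation}\label{eq:reyL2}
  \Rey_\nu(f)^2\le\frac4\nu\sup_{t\in\R}\int_t^{t+1/\nu}|f|^2,
\end{equation}
but for oscillating $f$ the left-hand side is much smaller than the right. Our
main result, Theorem~\ref{thm:main}, solves Leray's problem whenever
$\Rey_\nu(f)$ is small.

\begin{remark}
The solution is large, so it is not a small perturbation of the rest state in
the norms of~\cite{Bei,BR}. Its large part consists of a potential flow and a
Stokes boundary layer. We remove the first by following its trajectories, an
idea borrowed from the work of Doss and Sussmann on stochastic
equations~\cite{Dos,Sus}. We control the second through Hardy's inequality, in
the spirit of Hopf's extension (see~\cite{Gal}). The remainder is small in
$L^6$, but we have no such bound for its gradient. We therefore construct it by
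duality, as in the theory of very weak solutions~\cite{FGS}. The main new point
is Proposition~\ref{prop:residual}, in which the layer is transported by a
displacement averaged over a time that depends on the distance from the wall.
For the stabilizing effect of fast oscillations in the absence of walls,
see~\cite{CMTZ}.
\end{remark}

\bigskip
\noindent\textbf{Plan of the paper:} Section~\ref{sec:stepanov} contains the
statement and the proof of the main theorem. In Section~\ref{sec:high} we
express its hypothesis in terms of frequencies, and we discuss its optimality.

\section{Leray's problem for Stepanov a.p.\ fluxes of large amplitude}
\label{sec:stepanov}

\subsection{Functional setting}

For a Banach space $B$, the norm of $L^p_\uloc(\R;B)$ is
$\sup_t\|\cdot\|_{L^p(t,t+1;B)}$. The Stepanov space $\ste^2(\R;B)$ consists of
the functions whose translates form a relatively compact subset of
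$L^2_\uloc(\R;B)$. For $n\in\Z$ and $t\in\R$ we define the cells
\[
  \Omega_n:=\{x\in O:|z-n|<1\},\qquad Q_{t,n}:=(t,t+1)\times\Omega_n.
\]
A field $V\in L^2_\loc(\R\times\overline O)$ is called \emph{solenoidal} if
$\int_OV(t)\cdot\nabla\theta=0$ for a.e.\ $t$ and all $\theta\in H^1(O)$ with
bounded support. Its flux $\int_{D_i}V_z\,dx'$ then depends only on $t$.

Let $\test$ be the space of divergence-free fields with bounded support in
space and time that belong to
$H^1(\R;L^2(O))\cap L^2(\R;H^2(O)\cap H^1_0(O))$. Such fields lie in
$L^\infty(\R;H^1_0(O))$. Writing $\iint$ for the integral over $\R\times O$, we
set
\[
  \sS(V,\varphi):=\iint V\cdot(\partial_t\varphi+\nu\Delta\varphi),\qquad
  \sT(V,V',\varphi):=\iint(V\cdot\nabla\varphi)\cdot V',
\]
and $\sN(u,\varphi):=\sS(u,\varphi)+\sT(u,u,\varphi)$.

\begin{definition}
A \emph{solution} of~\eqref{eq:nse} is a solenoidal field
$u\in L^2_\loc(\R;L^4_\loc(\overline O))$ with flux $f$ such that
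$\sN(u,\varphi)=0$ for all $\varphi\in\test$.
\end{definition}

This very weak formulation contains the no-slip condition, because the normal
derivative of $\varphi$ need not vanish on $\Gamma$. We shall use the norms
\begin{align*}
  \|V\|_{q,\gamma}&:=\sup_{t\in\R,\,n\in\Z}\e^{\gamma|n|}\|V\|_{L^q(Q_{t,n})},\\
  |\varphi|_{r,\gamma}&:=\sum_{j,n\in\Z}\e^{-\gamma|n|}
  \bigl\||\partial_t\varphi|+|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|
  \bigr\|_{L^r(Q_{j,n})}.
\end{align*}
We denote by $\X_{q,\gamma}$ the Banach space of solenoidal fields with zero
flux and $\|V\|_{q,\gamma}<\infty$. Throughout, $q\in\{2,6\}$ and $q'$ is the
conjugate exponent. All of this applies in particular when $O$ is a straight
pipe.

The first statement defines the basic flow for the fluxes we need. For periodic
fluxes compare~\cite{KKP}.

\begin{theorem}\label{thm:basic}
For every $f\in L^2_\uloc(\R)$ there is exactly one solenoidal field $w_i$ in
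$D_i\times\R$ with flux $f$ such that $\|w_i\|_{2,0}<\infty$ and
$\sS(w_i,\cdot)=0$. It is parallel to $e_z$ and independent of $z$, it
satisfies $\sN(w_i,\cdot)=0$, and
$\|w_i\|_{2,0}\le C(\nu,D_i)\|f\|_{L^2_\uloc}$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
There are positive constants $\eps_0,\eps_1,\eps_2,\gamma_0$, depending only on
$O$, with the following properties. Let $\nu>0$ and let $f\in L^2_\uloc(\R)$
satisfy
\begin{equation}\label{eq:small}
  \Rey_\nu(f)\le\eps_0.
\end{equation}
Let $v$ be the explicit field, linear in $f$, constructed in
Section~\ref{ss:carrier}.
\begin{enumerate}
\item[(i)] Problem~\eqref{eq:nse} has exactly one solution $u$ such that
\[
  \sup_{t,n}\|u-v\|_{L^6((t,t+1/\nu)\times\Omega_n)}\le\eps_1\nu^{5/6}.
\]
It converges exponentially to the basic flows: for some $K=K(O,\nu,f)$,
\begin{equation}\label{eq:decay}
  \sup_{t\in\R}\|u-w_i\|_{L^2((t,t+1)\times(\Omega_n\cap O_i))}
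  \le K\e^{-\gamma_0|n|},\qquad n\in\Z,\ i=1,2.
\end{equation}
\item[(ii)] If $f\in\ste^2(\R)$, then $u\in\ste^2(\R;L^2(\Omega_n))$ for all
$n$, and $u-w_i\in\ste^2(\R;L^2(O_i))$. Every period of $f$ is a period of $u$.
\item[(iii)] If $f,f'\in\ste^2(\R)$, with no further restriction on their size,
then $u$ is a strong solution:
\begin{align*}
  u&\in\ste^2(\R;H^2(\Omega_n)),&\partial_tu&\in\ste^2(\R;L^2(\Omega_n)),\\
  u-w_i&\in\ste^2(\R;H^2(O_i)),&\partial_t(u-w_i)&\in\ste^2(\R;L^2(O_i)).
\end{align*}
\item[(iv)] The condition $\sup_t\int_t^{t+1/\nu}|f|^2\le\eps_2\nu$
implies~\eqref{eq:small}. Under this condition, every solution $u'$
of~\eqref{eq:nse} with $u'-u\in L^\infty(\R;H^1_0(O))$ is equal to $u$.
\end{enumerate}
\end{theorem}

\begin{remark}
Any $f\in\ste^2(\R)$ satisfies the condition in (iv) when $\nu$ is large. So
the theorem contains the Stepanov theorem of~\cite{BR}, adds the endpoint
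$s=2$, and extends it to fluxes without a derivative, such as square waves.
Large amplitudes at fixed viscosity, and the comparison with the Besicovitch
theorem of~\cite{BR}, are the subject of Corollary~\ref{cor:large}.
\end{remark}

The substitution $u(t,x)=\nu\widetilde u(\nu t,x)$,
$f(t)=\nu\widetilde f(\nu t)$ leads to unit viscosity, and
$\Rey_\nu(f)=\Rey_1(\widetilde f)$. It also defines $v$ for general $\nu$. For
the rest of this section we therefore take
\[
  \nu=1,\qquad\eps:=\Rey_1(f).
\]
Constants $C$ depend only on $O$. Constants $K$ may also depend on an upper
bound for $\|f\|_{L^2_\uloc}$, and are never required to be small.

\subsection{The Stokes problem and the ``basic flow''}

We first introduce a multiplication that preserves the divergence constraint.
Let $V$ be solenoidal with zero flux. In the pipes, let $\bog V$ be the field
orthogonal to $e_z$ obtained by applying the Bogovski\u\i\ operator of $D_i$ to
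$V_z$ on each section. Thus $\Div\bog V=V_z$ and $\bog V=0$ on the wall. On
functions of zero mean the Bogovski\u\i\ operator is bounded from $L^r$ to
$W^{1,r}_0$ and from $W^{1,r}_0$ to $W^{2,r}_0$, for $1<r<\infty$
\cite[Ch.~III]{Gal}. Moreover $\bog$ commutes with $\partial_t$ and
$\partial_z$, and $\bog^2=0$. For a smooth function $\rho(t,z)$ that is
independent of $z$ for $|z|\le1$, put
\[
  \Pi_\rho V:=\rho V-(\partial_z\rho)\,\bog V.
\]
This field is solenoidal with zero flux. Also $\Pi_\rho\test\subset\test$, and
$\Pi_\rho\Pi_{1/\rho}$ is the identity if $\rho>0$.

We use the following theorem of Farwig and Ri~\cite{FR} (see also~\cite{RF}).
For $1<r<\infty$ the Helmholtz projection $P$ is bounded on $L^r(O)$. The
Stokes operator $A=-P\Delta$, with domain
$W^{2,r}\cap W^{1,r}_0\cap L^r_\sigma(O)$, has maximal regularity, and $-A$
generates an exponentially decaying analytic semigroup. Consequently
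$\partial_t-A$ is an isomorphism from
\[
  \mathbb E_r:=W^{1,r}(\R;L^r_\sigma)\cap L^r(\R;D(A))
\]
onto $L^r(\R;L^r_\sigma)$. Here $L^r_\sigma$ is the space of solenoidal fields
in $L^r(O)$, whose flux is necessarily zero. We need a dual and uniformly local
version of this result. Exponential weights in $z$ were already considered
in~\cite{RF}.

\begin{lemma}\label{lem:stokes}
There is $\gamma_0>0$ such that the following holds for
$0\le\gamma\le\gamma_0$. If $\Lambda$ is a linear form on $\test$ with
$|\Lambda\varphi|\le L|\varphi|_{q',\gamma}$, then there is exactly one
$V\in\X_{q,0}$ with $\sS(V,\cdot)=\Lambda$, and $\|V\|_{q,\gamma}\le CL$.
\end{lemma}

\begin{proof}
By duality, $V\mapsto\sS(V,\cdot)$ is an isomorphism from $L^q(\R;L^q_\sigma)$
onto the dual of $\mathbb E_{q'}$. The space $\test$ is dense in
$\mathbb E_{q'}$: mollify and truncate in time, apply $(I+\eta A)^{-1}$ with
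$\eta$ small to gain local $H^2$ regularity, and truncate in $z$ by an operator
$\Pi_\rho$.

Fix $j,n\in\Z$. Choose a smooth $\ell(t,z)$, independent of $z$ for $|z|\le1$,
such that $\ell-|t-j|-|z-n|$ and the derivatives of $\ell$ of orders one to
three are bounded by an absolute constant. Let $\rho=\e^{-\delta\ell}$ with
$0<\delta\le1$. Then
\[
  \sS(\Pi_{1/\rho}V',\Pi_\rho\varphi)
  =\iint(I-\delta\ell_z\bog)V'\cdot\rho^{-1}(\partial_t+\Delta)
  \bigl[\rho\,(I+\delta\ell_z\bog)\varphi\bigr]
\]
differs from $\sS(V',\varphi)$ by at most
$C\delta\|V'\|_{L^q}\|\varphi\|_{\mathbb E_{q'}}$. Fix $\delta$ so small that
this form still defines an isomorphism, uniformly in $j$ and $n$, and take
$\gamma_0\le\delta/2$. We have
\[
  |\Lambda(\Pi_\rho\varphi)|
  \le CL\sum_{j',n'}\e^{-\gamma|n'|-\delta|j'-j|-\delta|n'-n|}
  \|\varphi\|_{\mathbb E_{q'}}
  \le CL\e^{-\gamma|n|}\|\varphi\|_{\mathbb E_{q'}}.
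\]
Hence $\sS(V,\cdot)=\Lambda$ has exactly one solution $V=\Pi_{1/\rho}V'$ among
the solenoidal fields with zero flux and $\rho V\in L^q(\R\times O)$. It
satisfies $\|V\|_{L^q(Q_{j,n})}\le CL\e^{-\gamma|n|}$. This class of fields
does not depend on $(j,n)$ and contains $\X_{q,0}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Write $w_i=fe_z/|D_i|+V$ and apply Lemma~\ref{lem:stokes} in the straight pipe,
with $q=2$ and $\gamma=0$. This gives existence, uniqueness and the bound. By
uniqueness, $w_i$ is invariant under translations in $z$ and under the map
$(w',w_z)(x',z)\mapsto(-w',w_z)(x',-z)$. So it is independent of $z$ and
parallel to $e_z$. For any two fields $V,V'$ of this kind,
$\sT(V,V',\varphi)=\iint V_zV'_z\,\partial_z\varphi_z=0$.
\end{proof}

\subsection{Construction of the oscillating flux carrier}\label{ss:carrier}

\subsubsection{The potential flow}
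Let $h$ be the gradient of a harmonic function, tangent to $\Gamma$ and with
unit flux, obtained as follows. Take a smooth function equal to $z/|D_i|$ for
$|z|\ge1$, and correct it by the solution with finite Dirichlet integral of a
Neumann problem. The data of this problem have bounded support and satisfy the
compatibility condition. Expanding the correction in the Neumann eigenfunctions
of $D_i$, and decreasing $\gamma_0$ if necessary, we get
\begin{equation}\label{eq:h}
  \bigl|\nabla^l(h-e_z/|D_i|)\bigr|\le C_l\,\e^{-\gamma_0|z|}
  \quad\text{in }O_i,\qquad l\ge0.
\end{equation}
In particular $h$ and all its derivatives are bounded on $\overline O$.

\subsubsection{The boundary layer profile}
Define
\[
  F(t):=\int_0^\infty\e^{-\tau}f(t-\tau)\,d\tau,\qquad
  \delta_\tau F(t):=F(t)-F(t-\tau),
\]
so that $F'+F=f$. With
$k(\tau,y):=\frac{y}{2\sqrt\pi}\tau^{-3/2}\e^{-y^2/4\tau}$, set for $y>0$
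\begin{gather*}
  \beta(t,y):=\int_0^\infty k(\tau,y)F'(t-\tau)\,d\tau
  =-\int_0^\infty\partial_\tau k(\tau,y)\,\delta_\tau F(t)\,d\tau,\\
  \psi(t,y):=\int_0^y\beta(t,y')\,dy'.
\end{gather*}
Thus $\partial_t\beta=\partial_y^2\beta$, with boundary value $F'$ at $y=0$. We
estimate these profiles by means of
\[
  E(t,y):=\frac{|\delta_{y^2}F(t)|}{y}
  +\int_0^\infty\frac{y\,|\delta_\tau F(t)|}{(y^2+\tau)^2}\,d\tau,\qquad
  m(t):=\sup_{\tau>0}\frac{|\delta_\tau F(t)|}{\min(\tau,1)}.
\]

\begin{lemma}\label{lem:profile}
For $0<y\le1$ the following hold.
\begin{enumerate}
\item[(a)] $|F(t)|+E(t,y)\le C\eps$.
\item[(b)] $|\partial_t^j\partial_y^l\beta(t,y')|\le Cy^{-1-2j-l}E(t,y)$ for
$j,l\in\{0,1\}$ and $y/2\le y'\le2y$.
\item[(c)] The function $\Sigma(t):=\int_0^1E(t,y)^2\,dy/y$ satisfies
$\|\Sigma\|_{L^6_\uloc}\le C\eps^2$.
\item[(d)] $\sup_t\|\psi\|_{L^{12}((t,t+1)\times(0,1))}\le C\eps$.
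\item[(e)] $|F'|+|\beta|+|\psi|\le Cm(t)$ for a.e.\ $t$. Moreover
$\|m\|_{L^2_\uloc}\le C\|f\|_{L^2_\uloc}$, and $m$ is bounded if $f$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_*$ be a primitive of $f$. By~\eqref{eq:rey}, its mean square oscillation
on an interval $I$ with $|I|\le1$ is at most $\eps^2|I|$. Campanato's criterion
gives $|F_*(t)-F_*(s)|\le C\eps|t-s|^{1/2}$ for $|t-s|\le1$. Since
$F=\int_0^\infty\e^{-\tau}\delta_\tau F_*\,d\tau$, we get $|F|\le C\eps$. Since
$(F_*-F)'=F$, it follows that, for all $t,s$ and all intervals $I$,
\begin{equation}\label{eq:F}
  |F(t)-F(s)|\le C\eps\min(1,|t-s|^{1/2}),\qquad
  \int_I\!\int_I\frac{|F(t)-F(s)|^2}{|t-s|^2}\,ds\,dt\le C\eps^2|I|.
\end{equation}
The first inequality gives (a). For $j\ge0$ and $l\in\{0,1\}$ we have
\begin{equation}\label{eq:kernel}
  |\partial_\tau^j\partial_y^lk|\le C_j\,y^{1-l}(y^2+\tau)^{-3/2-j},\qquad
  \partial_t^j\partial_y^l\beta
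  =-\int_0^\infty\partial_\tau^{j+1}\partial_y^lk\;\delta_\tau F\,d\tau.
\end{equation}
This gives (b), and also $|\beta|\le Cm$. The rest of (e) follows from the
Hardy--Littlewood maximal theorem, applied locally to $F'=f-F$.

To prove (c), let $\Phi(t)$ be the function $s\mapsto(F(t)-F(s))/(t-s)$. The
integral in the definition of $E$ equals
\[
  \int_0^\infty\kappa(\tau/y^2)\,\frac{|\delta_\tau F(t)|}{\tau^{1/2}}\,
  \frac{d\tau}\tau,\qquad\kappa(r):=\frac{r^{3/2}}{(1+r)^2}.
\]
Since $\kappa\in L^1(dr/r)$, Young's inequality gives
$\Sigma(t)\le C\|\Phi(t)\|_{L^2(\R)}^2$. Let $I$ be an interval with centre
$t_0$. For $t\in I$ and $s\notin3I$, \eqref{eq:F} yields
\[
  |\Phi(t)(s)-\Phi(t_0)(s)|\le C\eps|I|^{1/2}|s-t_0|^{-1}.
\]
Using the second inequality of~\eqref{eq:F} for $s\in3I$, we obtain
\[
  \int_I\bigl\|\Phi(t)-\mathbf 1_{\R\setminus3I}\Phi(t_0)\bigr\|_{L^2(\R)}^2dt
  \le C\eps^2|I|.
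\]
So $t\mapsto\|\Phi(t)\|_{L^2}$ has BMO seminorm at most $C\eps$. Its averages
on unit intervals are also at most $C\eps$, because $|F|\le C\eps$. The
John--Nirenberg inequality bounds it by $C\eps$ in $L^{12}_\uloc$, which proves
(c).

For (d), the identity $\partial_\tau k=\partial_y^2k$ gives, whenever
$m(t)<\infty$,
\[
  \psi(t,y)=g(t)-\int_0^\infty\partial_yk(\tau,y)\,\delta_\tau F(t)\,d\tau,
  \qquad
  g:=\frac1{2\sqrt\pi}\int_0^\infty\frac{\delta_\tau F}{\tau^{3/2}}\,d\tau.
\]
By~\eqref{eq:F} and~\eqref{eq:kernel}, $|\psi-g|\le C\eps\log(2/y)$. It remains
to bound $g$, which is obtained from $F$ by the Fourier multiplier
$(\im\xi)^{1/2}$. Let $|I|\le1$, and let $\eta$ be a cut-off supported in $3I$,
equal to $1$ on $2I$, with $|\eta'|\le C/|I|$. Split $F-F(t_0)=F_1+F_2$, where
$F_1=\eta\,(F-F(t_0))$. By~\eqref{eq:F}, $\|F_1\|_{\dot H^{1/2}}^2\le
C\eps^2|I|$. So the contribution of $F_1$ to $g$ has $L^2$ norm at most
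$C\eps|I|^{1/2}$. The contribution of $F_2$ on $I$ is
\[
  -\frac1{2\sqrt\pi}\int_{-\infty}^t(t-s)^{-3/2}F_2(s)\,ds.
\]
Its derivative on $I$ is at most $C\eps/|I|$ in modulus, and it is itself
bounded by $C\eps$ when $|I|=1$. By the John--Nirenberg inequality again,
$\|g\|_{L^{12}_\uloc}\le C\eps$.
\end{proof}

\subsubsection{The carrier}
Let $d$ be the distance from $\Gamma$ and let $N=\nabla d$. Fix $d_0\le1/8$ so
that $(x_0,y)\mapsto x_0+yN(x_0)$ is a diffeomorphism from
$\Gamma\times[0,4d_0]$ onto the collar $\{d\le4d_0\}$. The part of each
$\Omega_n$ in this collar is a union of normal segments. Fix a smooth $\chi$ on
$[0,\infty)$, supported in $[0,d_0)$ and equal to $1$ near $0$, and put
\[
  a:=\chi(d)\bigl(h-(h\cdot N)N\bigr),\qquad c:=\curl(N\times a).
\]
Then $a\cdot N=0$, and $a=h$ on $\Gamma$. From now on $\beta$, $\psi$ and $E$
are evaluated at $y=d(x)$. We define
\begin{equation}\label{eq:v}
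  v:=F'h+b,\qquad b:=\curl(\psi\,N\times a)=-\beta a+\psi c.
\end{equation}
The vector potential of $b$ vanishes on $\Gamma$, so $b$ is solenoidal with
zero flux. Hence $v$ is solenoidal with flux $F'$. The missing flux $F$ is
small, and will be carried by the remainder.

Let $v_i$ be the field given by the same construction in $D_i\times\R$. By
Lemma~\ref{lem:profile}(e) and~\eqref{eq:h},
\begin{equation}\label{eq:vlarge}
  |v|\le Cm(t),\qquad|v-v_i|\le Cm(t)\e^{-\gamma_0|z|}\quad\text{in }O_i.
\end{equation}

\subsection{The full nonlinear problem}

Throughout this subsection $\eps$ is small in terms of $O$. We invert the
linearization at $v$, estimate the residual $\sN(v,\cdot)$, and conclude by a
contraction argument.

\subsubsection{Preliminary tools}
Let $X_s$ be the flow of $h$. It is a group of volume-preserving
diffeomorphisms of $\overline O$. For $|s|\le1$, the map $X_s-\mathrm{id}$ and
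each of its spatial derivatives are $O(|s|)$. The push-forward
\[
  G_sV:=(\nabla X_s\,V)\circ X_{-s}
\]
satisfies $\int G_sV\cdot\nabla\theta=\int V\cdot\nabla(\theta\circ X_s)$, so
it preserves solenoidal fields and their flux. Moreover
$\partial_sG_sV=-[h,G_sV]$, where
$[h,\varphi]:=h\cdot\nabla\varphi-\varphi\cdot\nabla h$.

Write $G_F$ for the operator that acts as $G_{F(t)}$ at time $t$, and put
$\sD\varphi:=\partial_t\varphi+F'[h,\varphi]$. Since $F'\in L^2_\loc$ and
$\test\subset L^\infty(\R;H^1_0)$, the operator $G_F$ maps $\test$ onto itself,
and
\begin{equation}\label{eq:conj}
  \sD G_F\tphi=G_F\,\partial_t\tphi.
\end{equation}
If $V$ is solenoidal, then $\int V\cdot\nabla(\varphi\cdot h)=0$. As $\nabla h$
is symmetric, this gives
\begin{equation}\label{eq:lie}
  \sS(V,\varphi)+\sT(F'h,V,\varphi)+\sT(V,F'h,\varphi)
  =\iint V\cdot(\sD+\Delta)\varphi.
\end{equation}
Since $h$ and $h\cdot\nabla h$ are gradients, we also have
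\begin{equation}\label{eq:pot}
  \sN(F'h,\varphi)=\iint F'h\cdot\Delta\varphi.
\end{equation}

Define $\an{\varphi}_{r,\gamma}$ in the same way as $|\varphi|_{r,\gamma}$,
with $\sD\varphi$ in place of $\partial_t\varphi$. By~\eqref{eq:conj} and
$|F|\le C\eps$,
\begin{equation}\label{eq:equiv}
  C^{-1}|\tphi|_{r,\gamma}\le\an{G_F\tphi}_{r,\gamma}\le C|\tphi|_{r,\gamma}.
\end{equation}
On a cell, the $L^r$ norms of $\partial_t\tphi$, $\tphi$, $\nabla\tphi$ and
$\nabla^2\tphi$ control $\tphi$ and $\nabla\tphi$ in $L^p$ for
$1/p=1/r-1/6$, by the parabolic Sobolev embedding. For $r=2$ they also control
them in $L^\infty_tL^2_x$. These bounds pass to $\varphi=G_F\tphi$. H\"older's
inequality on each cell then gives
\begin{equation}\label{eq:T6}
  |\sT(Y,V,\varphi)|+|\sT(V,Y,\varphi)|
  \le C\|Y\|_{6,0}\|V\|_{q,\gamma}\an{\varphi}_{q',\gamma}
\end{equation}
and, if $|Y|\le\mu(t)\e^{-\gamma|z|}$,
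\begin{equation}\label{eq:T2}
  |\sT(Y,V,\varphi)|+|\sT(V,Y,\varphi)|
  \le C\|\mu\|_{L^2_\uloc}\|V\|_{2,0}\an{\varphi}_{2,\gamma}.
\end{equation}
Both $|\varphi|_{2,\gamma}$ and $\an{\varphi}_{2,\gamma}$ control the weighted
sum of the $L^\infty_tH^1_x$ norms of $\varphi$ on the cells. Hence
\begin{equation}\label{eq:equivK}
  K^{-1}|\varphi|_{2,\gamma}\le\an{\varphi}_{2,\gamma}\le K|\varphi|_{2,\gamma}.
\end{equation}

The layer $b$ need not be small in $L^6$. Nevertheless it acts as a small
coefficient.

\begin{lemma}\label{lem:layer}
If $V$ is solenoidal, with any flux, then
\[
  |\sT(b,V,\varphi)|+|\sT(V,b,\varphi)|
  \le C\eps\|V\|_{q,\gamma}\an{\varphi}_{q',\gamma}.
\]
\end{lemma}

\begin{proof}
The part $\psi c$ of $b$ is covered by~\eqref{eq:T6} and
Lemma~\ref{lem:profile}(d). For the part $\beta a$, write
$\nabla=\nabla_{\!\parallel}+N\partial_N$ in the collar. Since $a\cdot N=0$,
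the only term that contains $\partial_N\varphi$ is
\[
  \iint(V\cdot N)\,\beta\,\varpi,\qquad\varpi:=a\cdot\partial_N\varphi.
\]
Define
\[
  \theta(t,x_0+yN):=-\int_y^{d_0}\beta(t,y')\,\varpi(t,x_0+y'N)\,dy'
\]
for $y<d_0$, and $\theta:=0$ elsewhere. For a.e.\ $t$ the function
$\beta(t,\cdot)$ is bounded, so $\theta(t)$ belongs to $H^1(O)$ and has bounded
support. As $\partial_N\theta=\beta\varpi$ and $V$ is solenoidal, the term
above equals $-\iint V\cdot\nabla_{\!\parallel}\theta$. Therefore
\begin{multline}\label{eq:layer}
  |\sT(\beta a,V,\varphi)|+|\sT(V,\beta a,\varphi)|\\
  \le C\iint_{d<d_0}|V|\Bigl(|\beta|\,|\nabla_{\!\parallel}\varphi|
  +\int_d^{d_0}|\beta|\,|\nabla\varpi|\,dy'\Bigr),
\end{multline}
where the inner integral is taken along the normal. By
Lemma~\ref{lem:profile}, $|\beta(t,y)|\le C\eps/y$. Also
$\nabla_{\!\parallel}\varphi=0$ on $\Gamma$. We conclude by H\"older's
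inequality on each cell and by the two Hardy inequalities
\[
  \Bigl\|\frac1y\int_0^y\phi\Bigr\|_{L^{q'}}
  +\Bigl\|\int_y^\infty\phi(y')\frac{dy'}{y'}\Bigr\|_{L^{q'}}
  \le C\|\phi\|_{L^{q'}(0,\infty)},
\]
applied on each normal segment.
\end{proof}

\subsubsection{First step: the linearized problem}
Given fields $Y'$ and $Y''$, not necessarily solenoidal, let
\[
  \sL_{Y',Y''}(V,\varphi)
  :=\sS(V,\varphi)+\sT(v+Y',V,\varphi)+\sT(V,v+Y'',\varphi).
\]

\begin{proposition}\label{prop:linear}
There is $\eps_1>0$ such that the following holds if $\eps$, $\|Y'\|_{6,0}$ and
$\|Y''\|_{6,0}$ are at most $\eps_1$, and $0\le\gamma\le\gamma_0$. For every
solenoidal $V$,
\begin{equation}\label{eq:Lbound}
  |\sL_{Y',Y''}(V,\varphi)|\le C\|V\|_{q,\gamma}\an{\varphi}_{q',\gamma}.
\end{equation}
If $|\Lambda\varphi|\le L\an{\varphi}_{q',\gamma}$ on $\test$, then there is
exactly one $V\in\X_{q,0}$ with $\sL_{Y',Y''}(V,\cdot)=\Lambda$, and
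$\|V\|_{q,\gamma}\le CL$.
\end{proposition}

\begin{proof}
By~\eqref{eq:lie}, \eqref{eq:T6} and Lemma~\ref{lem:layer}, the form
$\sL_{Y',Y''}(V,\varphi)$ differs from $\iint V\cdot(\sD+\Delta)\varphi$ by at
most $C\eps_1\|V\|_{q,\gamma}\an{\varphi}_{q',\gamma}$. This
proves~\eqref{eq:Lbound}. Now put $V=G_F\widetilde V$, $\varphi=G_F\tphi$ and
$J=\nabla X_F$. By~\eqref{eq:conj} and a change of variables,
\[
  \iint V\cdot(\sD+\Delta)\varphi
  =\iint J\widetilde V\cdot\bigl(J\partial_t\tphi
  +(\Delta G_F\tphi)\circ X_F\bigr).
\]
No derivative of $F$ appears on the right, and the coefficients differ from
those of $\sS(\widetilde V,\tphi)$ by $O(|F|)$. Using~\eqref{eq:equiv}, we get
\[
  \bigl|\sL_{Y',Y''}(G_F\widetilde V,G_F\tphi)-\sS(\widetilde V,\tphi)\bigr|
  \le C\eps_1\|\widetilde V\|_{q,\gamma}|\tphi|_{q',\gamma}.
\]
For small $\eps_1$, Lemma~\ref{lem:stokes} and a Neumann series give existence
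in $\X_{q,\gamma}$ and the estimate. The same inequality with $\gamma=0$ gives
uniqueness in $\X_{q,0}$.
\end{proof}

\subsubsection{Second step: the residual of the carrier}

\begin{proposition}\label{prop:residual}
For all $\varphi\in\test$ we have
$|\sN(v,\varphi)|\le C\eps\an{\varphi}_{6/5,0}$.
\end{proposition}

\begin{proof}
Mollification in time does not increase $\Rey_1(f)$, and it commutes with the
map $f\mapsto v$. For fixed $\varphi$, both $\sN(v,\varphi)$ and
$\an{\varphi}_{6/5,0}$ converge as the mollification is removed, since $v$
converges in $L^2_\loc(\R;L^4_\loc)$ and $F'$ in $L^2_\loc$. We may thus assume
that $f$ and all its derivatives are bounded. Then $\beta$ is smooth up to
$y=0$.

We shall use two facts. First, if $\theta$ is supported in the collar and
$\phi(d)\theta=0$ on $\Gamma$, then
\begin{equation}\label{eq:parts}
  \int_O\phi'(d)\,\theta=-\int_O\phi(d)\Div(\theta N).
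\end{equation}
Second, let $\theta$ vanish on $\Gamma$. The trace inequality for
$\nabla\theta$ on the surfaces parallel to $\Gamma$ gives, for $y<2d_0$,
\[
  \frac1y\int_{\Gamma\cap\overline{\Omega}_n}|\theta(x_0+yN)|\,dS(x_0)
  \le C\|\theta\|_{W^{2,1}(\Omega_n)}.
\]
By Lemma~\ref{lem:profile}(c) it follows that
\begin{equation}\label{eq:square}
  \iint_{d<2d_0}\frac{E^2}{d^2}|\theta|
  \le C\sum_n\int_\R\Sigma(t)\|\theta(t)\|_{W^{2,1}(\Omega_n)}\,dt
  \le C\eps^2\an{\varphi}_{6/5,0},
\end{equation}
both for $\theta=\varphi$ and for $\theta=\tphi:=G_{-F}\varphi$.

By~\eqref{eq:lie} and~\eqref{eq:pot},
\[
  \sN(v,\varphi)=\iint(b\cdot\sD\varphi+v\cdot\Delta\varphi)+\sT(b,b,\varphi).
\]
The field $F'h-\beta a$ vanishes on $\Gamma$, so we can move the Laplacian onto
it. Since $\Delta h=0$ and $\partial_y^2\beta=\partial_t\beta$, we obtain
$\sN(v,\varphi)=I_1-I_2+\sT(b,b,\varphi)-I_3$, where
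\begin{align*}
  I_1&:=\iint\psi c\cdot(\sD+\Delta)\varphi,\\
  I_2&:=\iint\bigl(\partial_y\beta\,(a\Delta d+2\partial_Na)
        +\beta\Delta a\bigr)\cdot\varphi,\\
  I_3&:=\iint(\beta a\cdot\sD\varphi+\partial_t\beta\,a\cdot\varphi).
\end{align*}

\emph{The terms $I_1$ and $I_2$.} We have $\beta=\partial_y\psi$, and both
$\varphi$ and $\psi$ vanish on $\Gamma$. Apply~\eqref{eq:parts} twice to the
first part of $I_2$ and once to the second. With Lemma~\ref{lem:profile}(d)
this gives
\[
  |I_1|+|I_2|\le C\iint_{d<d_0}|\psi|\bigl(|\sD\varphi|+|\varphi|
  +|\nabla\varphi|+|\nabla^2\varphi|\bigr)\le C\eps\an{\varphi}_{6/5,0}.
\]

\emph{The quadratic term.} Since $a\cdot\nabla\beta=0$, an integration by parts
yields
\begin{equation}\label{eq:bb}
\begin{aligned}
  \sT(b,b,\varphi)={}&-\iint\beta^2\,(a\cdot\nabla a+a\Div a)\cdot\varphi\\
  &-\iint\beta\psi\,\bigl((a\cdot\nabla\varphi)\cdot c
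   +(c\cdot\nabla\varphi)\cdot a\bigr)+\sT(\psi c,\psi c,\varphi).
\end{aligned}
\end{equation}
For the first integral we use $|\beta|\le CE/d$ and~\eqref{eq:square}. In the
second we write $\beta\psi=\partial_y(\psi^2/2)$ and apply~\eqref{eq:parts}.
Since $\psi^2$ is bounded by $C\eps^2$ in $L^6$ on each cell, we conclude that
$|\sT(b,b,\varphi)|\le C\eps^2\an{\varphi}_{6/5,0}$.

\emph{The term $I_3$.} This term describes the transport of the layer by the
large potential flow. Put
\[
  M(s,t,x):=\beta\bigl(t,d(X_sx)\bigr)\,\nabla X_s(x)^{T}a(X_sx),
\]
and abbreviate it to $M(s)$. By~\eqref{eq:conj} and a change of variables,
\[
  I_3=\iint\bigl(M(F)\cdot\partial_t\tphi+(\partial_tM)(F)\cdot\tphi\bigr).
\]
A direct integration by parts in time would produce the large factor $F'$. We
first replace $F$ by its average over the diffusion time $d(x)^2$,
\[
  \overline F(t,x):=\frac1{d^2}\int_0^{d^2}F(t-\tau)\,d\tau.
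\]
The definition of $E$ shows that
\begin{equation}\label{eq:Fbar}
  |F-\overline F|\le4dE,\qquad|\partial_t\overline F|\le E/d.
\end{equation}
The total time derivative of $M(\overline F)\cdot\tphi$ has integral zero.
Subtracting it, we find
\begin{multline*}
  I_3=\iint\bigl(M(F)-M(\overline F)\bigr)\cdot\partial_t\tphi\\
  +\iint\Bigl((\partial_tM)(F)-(\partial_tM)(\overline F)
  -\partial_t\overline F\,(\partial_sM)(\overline F)\Bigr)\cdot\tphi.
\end{multline*}
Because $h$ is tangent to $\Gamma$, we have
$|\partial_sd(X_sx)|=|(h\cdot N)(X_sx)|\le Cd(X_sx)$ in the collar. So for
$|s|\le C\eps$ the field $M(s)$ vanishes where $d\ge2d_0$, and
$d/2\le d\circ X_s\le2d$ where $d<2d_0$. Lemma~\ref{lem:profile}(b) now gives
\[
  |\partial_sM|\le CE/d,\qquad|\partial_s\partial_tM|\le CE/d^3.
\]
By~\eqref{eq:Fbar}, the factor multiplying $\partial_t\tphi$ in $I_3$ is
bounded by $CE^2\le C\eps^2$. The factor multiplying $\tphi$ is bounded by
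$CE^2/d^2$. By~\eqref{eq:equiv} and~\eqref{eq:square},
$|I_3|\le C\eps^2\an{\varphi}_{6/5,0}$.
\end{proof}

\subsubsection{Third step: the solution and its properties}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We look for $u=v+Y$, with $Y=Fh+U$ and $U\in\X_{6,0}$. Such a field has flux
$F'+F=f$. It is a solution if and only if
\[
  \sL_{0,0}(U,\cdot)=-\sN(v,\cdot)-\sL_{0,0}(Fh,\cdot)-\sT(Fh+U,Fh+U,\cdot).
\]
By Proposition~\ref{prop:linear} this is a fixed point equation
$U=\mathcal I(U)$ in $\X_{6,0}$. Proposition~\ref{prop:residual},
\eqref{eq:Lbound} and~\eqref{eq:T6} give
\begin{align*}
  \|\mathcal I(U)\|_{6,0}&\le C\eps+C(\eps+\|U\|_{6,0})^2,\\
  \|\mathcal I(U)-\mathcal I(U')\|_{6,0}
  &\le C(\eps+\|U\|_{6,0}+\|U'\|_{6,0})\|U-U'\|_{6,0}.
\end{align*}
If $\eps_0$ is small, $\mathcal I$ is a contraction of the ball of radius
$2C\eps$. We obtain a solution with
\begin{equation}\label{eq:Y}
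  \|Y\|_{6,0}\le C\eps\le\eps_1.
\end{equation}
If $v+Y'$ is another solution with $\|Y'\|_{6,0}\le\eps_1$, then
$\sL_{Y,Y'}(Y-Y',\cdot)=0$, and so $Y'=Y$.

To prove~\eqref{eq:decay}, let $Y_i:=w_i-v_i$ in the straight pipe. We may
assume that $\eps_0$ is also small enough for the two straight pipes. The field
$Y_i$ is parallel to $e_z$ and independent of $z$, so
$\sL_{0,0}(Y_i,\cdot)=-\sN(v_i,\cdot)$ there. Apply
Proposition~\ref{prop:linear} to the equation for $Y_i-Fe_z/|D_i|$, with $q=6$
for existence and with $q=2$ for uniqueness. This gives
\begin{equation}\label{eq:Yi}
  \|Y_i\|_{6,0}\le C\eps.
\end{equation}
Let $Y_\infty$ be equal to $Y_i$ in $O_i$ and to $0$ in $O_0$. For small
$\eps_0$ we have $\|Y_\infty\|_{6,0}\le\eps_1$.

Let $\zeta(z)$ be smooth, equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$.
Put $Z:=\Pi_\zeta(u-w_i)$ in $O_i$ and $Z:=0$ in $O_0$. Then $Z\in\X_{2,0}$ and
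$\|Z\|_{2,0}\le K$. If $\varphi\in\test$ is supported in the part $|z|\ge2$ of
$\overline{O}_i$, subtracting the equations for $u$ and $w_i$ gives
\[
  \sL_{Y,Y_\infty}(Z,\varphi)=\sT(Z,v-v_i,\varphi).
\]
By~\eqref{eq:vlarge} and~\eqref{eq:T2}, such $\varphi$ satisfy
\begin{equation}\label{eq:LZ}
  |\sL_{Y,Y_\infty}(Z,\varphi)|\le K\an{\varphi}_{2,\gamma_0}.
\end{equation}
If $\varphi$ is supported in $|z|\le4$, then \eqref{eq:LZ} follows
from~\eqref{eq:Lbound} with $\gamma=0$. A general $\varphi$ is the sum
$\Pi_\rho\varphi+\Pi_{1-\rho}\varphi$ with $\rho=\zeta(z/2)$, and
by~\eqref{eq:equivK} each summand has norm at most
$K\an{\varphi}_{2,\gamma_0}$. So \eqref{eq:LZ} holds on all of $\test$.
Proposition~\ref{prop:linear} gives $\|Z\|_{2,\gamma_0}\le K$, which
implies~\eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\hat f$ be a second flux satisfying~\eqref{eq:small}, with solution
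$\hat u=\hat v+\hat Y$. We let $K$ depend also on $\|\hat f\|_{L^2_\uloc}$. The
field $V:=u-\hat u-(f-\hat f)h$ belongs to $\X_{2,0}$. With the form $\sL$
built on $v$, it satisfies
\[
  \sL_{Y,\hat Y}(V,\cdot)=\sT(u-\hat u,v-\hat v,\cdot)
  -\sL_{Y,\hat Y}\bigl((f-\hat f)h,\cdot\bigr).
\]
By linearity, $v-\hat v$ obeys the first bound in~\eqref{eq:vlarge} with the
function $m$ of $f-\hat f$. By~\eqref{eq:T2} and~\eqref{eq:Lbound}, the
right-hand side is thus bounded by
$K\|f-\hat f\|_{L^2_\uloc}\an{\varphi}_{2,0}$. Proposition~\ref{prop:linear}
gives
\begin{equation}\label{eq:lip}
  \|u-\hat u\|_{2,0}\le K\|f-\hat f\|_{L^2_\uloc}.
\end{equation}
By uniqueness, the flux $f(\cdot+s)$ has the solution $u(\cdot+s)$. So periods
of $f$ are periods of $u$. If $f\in\ste^2(\R)$, then~\eqref{eq:lip} shows that
the translates of $u$ are relatively compact for $\|\cdot\|_{2,0}$. The same is
true of $w_i$, by Theorem~\ref{thm:basic}. The uniform decay~\eqref{eq:decay}
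then gives relative compactness of the translates of $u-w_i$ in
$L^2_\uloc(\R;L^2(O_i))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By the linear theorem of~\cite[\S2.1]{BR}, for $f,f'\in\ste^2(\R)$ there are a
unidirectional field $w\in\ste^2(\R;H^2\cap H^1_0(D_i))$ with flux $f$ and a
function $\pi_i\in\ste^2(\R)$ such that $\partial_tw\in\ste^2(\R;L^2(D_i))$ and
$\partial_tw-\Delta w=\pi_ie_z$. By Theorem~\ref{thm:basic}, $w=w_i$.

Let $W_0\in H^2_\loc(\overline O)$ be a steady solenoidal field with unit flux
that vanishes on $\Gamma$ \cite[Ch.~VI]{Gal}. Put $W:=fW_0+\Pi_\zeta(w_i-fW_0)$
in $O_i$, and $W:=fW_0$ in $O_0$. Then $W=w_i$ for $|z|\ge2$, and
\[
  R:=\partial_tW-\Delta W+W\cdot\nabla W-\nabla(\zeta z\pi_i)
\]
vanishes for $|z|\ge2$ and belongs to $\ste^2(\R;L^2(O))$. The field $Z:=u-W$
solves, in the very weak sense,
\begin{equation}\label{eq:Z}
  \partial_tZ+AZ+P(u\cdot\nabla Z+Z\cdot\nabla W)=-PR.
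\end{equation}

Since $f$ is bounded, so is $v$. Also $W(t)$ is bounded in $H^1(\Omega_n)$,
uniformly in $t$ and $n$. Hence $\|u\|_{6,0}+\|W\|_{6,0}<\infty$ and
$Z\in\X_{6,0}\cap\X_{2,\gamma_0}$. By interpolation,
$\|Z\|_{L^5(Q_{t,n})}$ decays exponentially in $|n|$. So $u\otimes Z$ and
$Z\otimes W$ belong to $L^2_\uloc(\R;L^2(O))$. The Stokes system with the
corresponding force has a solution in the energy class
$L^\infty(\R;L^2_\sigma)\cap L^2_\uloc(\R;H^1_0)$. By the uniqueness in
Lemma~\ref{lem:stokes}, this solution is $Z$.

We now argue as for Serrin's criterion. The function
$\lambda(t):=\sup_n\|u(t)\|_{L^5(\Omega_n)}$ is in $L^5_\uloc$, because
$Z\in L^5_\uloc(\R;L^5(O))$. The function
$\lambda_1(t):=\sup_n\|W(t)\|_{H^2(\Omega_n)}$ is in $L^2_\uloc$. The H\"older
and Gagliardo--Nirenberg inequalities, summed over the cells, give
\begin{equation}\label{eq:serrin}
  \bigl\||u|\,\phi\bigr\|_{L^2(O)}
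  \le C\lambda\|\phi\|_{L^2}^{2/5}\|\phi\|_{H^1}^{3/5},\qquad
  \bigl\||\nabla W|\,\phi\bigr\|_{L^2(O)}\le C\lambda_1\|\phi\|_{H^1}.
\end{equation}
Regard~\eqref{eq:Z} as a linear equation with given coefficients $u$ and $W$.
By~\eqref{eq:serrin}, its initial value problem has at most one solution in the
energy class. For data in $H^1_0$ it has a strong solution, since testing with
$AZ$ gives the a priori estimate
\[
  \frac d{dt}\|\nabla Z\|_{L^2}^2+\|AZ\|_{L^2}^2
  \le C(\lambda^5+\lambda_1^2)\|\nabla Z\|_{L^2}^2+C\|R\|_{L^2}^2.
\]
Every unit interval contains a time at which $\|\nabla Z\|_{L^2}$ is at most the
norm of $Z$ in $L^2_\uloc(\R;H^1_0)$. Starting from these times, we find
\[
  Z\in L^2_\uloc(\R;H^2(O)),\qquad\partial_tZ\in L^2_\uloc(\R;L^2(O)).
\]

It remains to prove almost periodicity in these norms. On a cell $Q$, let
$\|\cdot\|_Q$ be the norm of $H^1_tL^2_x\cap L^2_tH^2_x$. It controls a field
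in $L^{10}(Q)$ and its gradient in $L^{10/3}(Q)$. So for every $\eta>0$,
\[
  \|V\|_{L^6(Q)}+\|\nabla V\|_{L^3(Q)}\le\eta\|V\|_Q+C_\eta\|V\|_{L^2(Q)}.
\]
Apply this to differences of translates of $Z$, sum the squares over $n$, and
recall that $Z\in\ste^2(\R;L^2(O))$ by (ii). Since
$\|V\cdot\nabla V'\|_{L^2}\le\|V\|_{L^6}\|\nabla V'\|_{L^3}$, we deduce that
\[
  (W+Z)\cdot\nabla Z+Z\cdot\nabla W\in\ste^2(\R;L^2(O)).
\]
The operator $(\partial_t+A)^{-1}$ commutes with translations and is bounded
from $L^2_\uloc(\R;L^2_\sigma)$ to $L^2_\uloc(\R;H^2)\cap H^1_\uloc(\R;L^2)$.
Hence $Z\in\ste^2(\R;H^2(O))$ and $\partial_tZ\in\ste^2(\R;L^2(O))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
By~\eqref{eq:reyL2}, $\eps^2\le4\eps_2$, so \eqref{eq:small} holds for small
$\eps_2$. We may take $\eps_2\le1$, and then all constants $K$ depend only on
$O$. By~\eqref{eq:decay}, \eqref{eq:vlarge}, \eqref{eq:Y} and~\eqref{eq:Yi},
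\[
  \|Y-Y_\infty\|_{2,\gamma_0}\le C,\qquad\|Y-Y_\infty\|_{6,0}\le C\eps.
\]
Interpolation gives
$\|Y-Y_\infty\|_{L^5(Q_{t,n})}\le C\eps^{9/10}\e^{-\gamma_0|n|/10}$. Since the
$Y_i$ do not depend on $z$, the function
$\lambda_2(t):=\sup_n\|Y(t)\|_{L^5(\Omega_n)}$ satisfies
$\|\lambda_2\|_{L^5_\uloc}\le C\eps^{9/10}$.

Let $Z:=u'-u\in L^\infty(\R;H^1_0(O))$. The products $u'\otimes Z$ and
$Z\otimes u$ are in $L^2_\loc(\R;L^2(O))$, so the energy equality holds. Using
$|v|\le Cm$, and estimating $Y$ as in~\eqref{eq:serrin}, we get
\begin{align*}
  \frac12\frac d{dt}\|Z\|_{L^2}^2+\|\nabla Z\|_{L^2}^2
  &=\int_O(Z\cdot\nabla Z)\cdot(v+Y)\\
  &\le\frac12\|\nabla Z\|_{L^2}^2+C(m^2+\lambda_2^5)\|Z\|_{L^2}^2.
\end{align*}
The integrals of $m^2+\lambda_2^5$ over unit intervals tend to zero uniformly
as $\eps_2\to0$. By the Poincar\'e and Gronwall inequalities, for small
$\eps_2$ we have $\|Z(t)\|_{L^2}\le C\e^{-(t-s)/C}\|Z(s)\|_{L^2}$ whenever
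$s<t$. Letting $s\to-\infty$ gives $Z=0$.
\end{proof}

\section{Leray's problem at high frequency}\label{sec:high}

\subsection{Admissible fluxes}

For $f\in\ste^2(\R)$ let $\mean(f)$ be its mean value, and let
$f_\xi:=\mean(f\e^{-\im\xi t})$. We recall two facts from~\cite{Bes}. The
averages of $f$ over $(t,t+\tau)$ converge to $\mean(f)$ as $\tau\to\infty$,
uniformly in $t$. The Bochner--Fej\'er polynomials of $f$ converge to $f$ in
$L^2_\uloc$, and their coefficients have modulus at most $|f_\xi|$.

\begin{corollary}\label{cor:large}
Let $\nu>0$ and $f\in\ste^2(\R)$.
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:main} applies to $f$ if
\[
  \sum_\xi\frac{|f_\xi|}{\sqrt{\nu(\nu+|\xi|)}}\le\frac{\eps_0}4.
\]
\item[(b)] If $|\mean(f)|<\eps_0\nu$, then Theorem~\ref{thm:main} applies to
$f(\omega t)$ for all large $\omega$, whatever the amplitude and the spectrum
of $f$.
\end{enumerate}
\end{corollary}

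\begin{proof}
Let $\mu_f(\tau):=\sup_t|\tau^{-1}\int_t^{t+\tau}f|$. Then
\begin{equation}\label{eq:mu}
  \Rey_\nu(f)^2\le\frac2\nu\int_0^{1/\nu}\mu_f(\tau)^2\,d\tau.
\end{equation}
For $f=\e^{\im\xi t}$ we have $\mu_f(\tau)\le\min(1,2/|\xi\tau|)$, so
\[
  \Rey_\nu(\e^{\im\xi t})^2\le\frac1\nu\min\Bigl(\frac2\nu,\frac8{|\xi|}\Bigr)
  \le\frac{10}{\nu(\nu+|\xi|)}.
\]
Part (a) follows from the triangle inequality for the Bochner--Fej\'er
polynomials and from~\eqref{eq:reyL2}.

For (b), let $f^\circ:=f-\mean(f)$ and $\omega\ge\nu$. Change variables
in~\eqref{eq:rey}, and use Hardy's inequality where the new variables are at
distance at most $1$. This gives
\[
  \Rey_\nu\bigl(f^\circ(\omega\,\cdot)\bigr)^2\le\frac1{\nu\omega}
  \Bigl(8\|f^\circ\|_{L^2_\uloc}^2
  +2\int_1^{\omega/\nu}\mu_{f^\circ}(\tau)^2\,d\tau\Bigr).
\]
The right-hand side tends to zero as $\omega\to\infty$, because
$\mu_{f^\circ}(\tau)\to0$ as $\tau\to\infty$. Hence
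$\Rey_\nu(f(\omega\,\cdot))\to|\mean(f)|/\nu$.
\end{proof}

In the smallness condition, part (a) replaces the weight $1+|\xi|$ of the
Besicovitch theorem of~\cite{BR} by $(1+|\xi|)^{-1/2}$. The solution is almost
periodic in the stronger sense of Stepanov.

\subsection{Steady streaming and the critical exponent}

Let $\nu=1$. If $\Rey_1(f)\to0$, then $u\to0$ in the sense of distributions,
by~\eqref{eq:v}, \eqref{eq:Y} and Lemma~\ref{lem:profile}. We show that this
fails for slightly weaker norms of the flux. The obstruction is the steady
streaming produced by an oscillating layer. It was found by
Rayleigh~\cite{Ray}, and is usually derived by formal expansions~\cite{Ril}.
Define the tangential field
\[
  \sigma:=-\tfrac18\nabla_\Gamma|h|^2-\tfrac12\,h\Div_\Gamma h
  \qquad\text{on }\Gamma.
\]
For a plane flow it reduces to Rayleigh's expression $-\frac34hh'$.

\begin{theorem}\label{thm:stream}
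Let $\alpha>0$ be small in terms of $O$, and consider finite sums
\[
  f_n(t)=\sum_{j\ge n}\alpha_{n,j}\,2^j\cos(4^jt),\qquad
  \sum_j\alpha_{n,j}^2=\alpha^2.
\]
Then $f_n$ satisfies~\eqref{eq:small}, and the time averages $\mean(u_n)$ of
the corresponding solutions are bounded in $L^6_\loc(\overline O)$. For each of
their weak limit points $\overline u$ there is a tensor field
$\mathsf R\in L^3_\loc(\overline O)$ such that
\begin{equation}\label{eq:stream}
  \int_O(\overline u\cdot\Delta\varphi+\mathsf R:\nabla\varphi)
  +\alpha^2\int_\Gamma\sigma\cdot\partial_N\varphi=0
\end{equation}
for all divergence-free $\varphi\in C_c^\infty(\overline O)$ that vanish on
$\Gamma$. Moreover $\overline u\ne0$ if
\begin{equation}\label{eq:geom}
  |\partial D_1|\,|D_1|^{-3/2}\ne|\partial D_2|\,|D_2|^{-3/2},
\end{equation}
for instance if the sections are discs of different radii.
\end{theorem}

Identity~\eqref{eq:stream} is the very weak form of
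$-\Delta\overline u+\Div\mathsf R+\nabla\overline p=0$ with the slip velocity
$\alpha^2\sigma$ on $\Gamma$.

\begin{proof}
We have $\mu_{f_n}\le\sum_j|\alpha_{n,j}|\phi_j$, where
$\phi_j(\tau):=\min(2^j,2^{1-j}/\tau)$. Also
$\int_0^\infty\phi_j\phi_l\le C(1+|j-l|)2^{-|j-l|}$. By~\eqref{eq:mu},
$\Rey_1(f_n)\le C\alpha$. So Theorem~\ref{thm:main} gives a $2\pi$-periodic
solution $u_n=F'h+b+Y$, where we omit the index $n$ on the right. Here
$|F|\le C2^{-n}$. Since $F'$ and $b$ have zero mean, $\mean(u_n)=\mean(Y)$,
which is bounded in $L^6_\loc(\overline O)$ by~\eqref{eq:Y}.

By a partition of unity in time we may use periodic test fields and average
over a period. Take $\varphi_n:=G_F\varphi$, for which $\sD\varphi_n=0$. The
term $F'\int h\cdot\Delta G_F\varphi$ is the time derivative of a function of
$F$, so it has zero mean. By~\eqref{eq:lie} and~\eqref{eq:pot},
\begin{equation}\label{eq:avg}
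  \mean\int_O\Bigl((b+Y)\cdot\Delta\varphi_n
  +\bigl((b+Y)\cdot\nabla\varphi_n\bigr)\cdot(b+Y)\Bigr)=0.
\end{equation}
On test fields supported in a fixed bounded set, the left-hand side is a linear
form that is bounded in the norm of $L^\infty_tC^3_x$, uniformly in $n$. For
$b\cdot\Delta\varphi_n$ this follows by moving the curl in~\eqref{eq:v} onto
the test field. For the quadratic terms it follows from~\eqref{eq:layer} and
from the estimates after~\eqref{eq:bb}. As $\varphi_n\to\varphi$ in that norm,
we may replace $\varphi_n$ by $\varphi$ in~\eqref{eq:avg} with an error $o(1)$.

Put $\lambda_j:=2^j\e^{\im\pi/4}$ and
$\alpha_j':=\alpha_{n,j}(1+16^{-j})^{-1/2}$. For suitable phases $\vartheta_j$,
\[
  \beta=\sum_j\alpha_j'2^j\operatorname{Re}
  \e^{\im(4^jt+\vartheta_j)-\lambda_jy}.
\]
Therefore
\[
  \mean(\beta^2)=\frac12\sum_j(\alpha_j')^24^j\e^{-\sqrt2\,2^jy},\qquad
  \mean(\beta\psi)=\frac14\sum_j(\alpha_j')^2\,
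  \partial_y\bigl|1-\e^{-\lambda_jy}\bigr|^2.
\]
As $n\to\infty$, both $y\,\mean(\beta^2)\,dy$ and $\mean(\beta\psi)\,dy$
converge weakly to $\alpha^2/4$ times the Dirac mass at $0$. Moreover
$\int_0^\infty y^2\mean(\beta^2)\,dy\to0$.

Since $|\nabla_{\!\parallel}\varphi|\le Cd$, the last limit, \eqref{eq:layer}
and Hardy's inequality show that the terms containing both $\beta a$ and $Y$
tend to zero. The tensors $\mean((\psi c+Y)\otimes(\psi c+Y))$ are bounded in
$L^3_\loc(\overline O)$, so along a subsequence they converge weakly to some
$\mathsf R$. What remains are the averages of the first two terms
in~\eqref{eq:bb}. They converge to
\[
  -\frac{\alpha^2}4\int_\Gamma\bigl(a\cdot\nabla a+a\Div a+(c\cdot N)\,a\bigr)
  \cdot\partial_N\varphi.
\]
Taking the divergence of $N\times(N\times a)=-a$ gives $c\cdot N=\Div a$. On
$\Gamma$ we have $\Div a=\Div_\Gamma h$ and
$a\cdot\nabla a=\frac12\nabla|h|^2$, and $\partial_N\varphi$ is tangential.
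This proves~\eqref{eq:stream}.

Suppose finally that $\overline u=0$. Let $\kappa$ be a smooth, compactly
supported tangential field on $\Gamma$, extended as a constant along the
normals. For $0<\eta<1$ put
\[
  \varphi^\eta:=\curl\bigl(\tfrac12d^2\chi(d/\eta)\,\kappa\times N\bigr).
\]
Then $\varphi^\eta=0$ and $\partial_N\varphi^\eta=\kappa$ on $\Gamma$, and
$\nabla\varphi^\eta\to0$ in $L^{3/2}$ as $\eta\to0$. So \eqref{eq:stream}
forces $\sigma=0$. The field $|h|^{1/2}h$ is of class $C^1$, its derivative
vanishes at the zeros of $h$, and elsewhere
\[
  \Div_\Gamma(|h|^{1/2}h)=-2|h|^{-3/2}\,\sigma\cdot h=0.
\]
Integrate over $\Gamma\cap\{|z|<L\}$ and let $L\to\infty$. By~\eqref{eq:h} the
two sides of~\eqref{eq:geom} are equal.
\end{proof}

\begin{corollary}\label{cor:sharp}
Assume~\eqref{eq:geom}. There are trigonometric polynomials $f_n$
satisfying~\eqref{eq:small} that tend to zero in the Besov space
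$B^{-1/2}_{\infty,r}(\R)$ for every $r>2$, hence in $B^s_{\infty,1}(\R)$ for
every $s<-1/2$, but whose solutions do not tend to zero as distributions.
\end{corollary}

\begin{proof}
Take $\alpha_{n,j}=\alpha/\sqrt n$ for $n\le j<2n$ and zero otherwise. Then
$\|f_n\|_{B^{-1/2}_{\infty,r}}\le C\alpha n^{1/r-1/2}$, and
Theorem~\ref{thm:stream} applies.
\end{proof}

This use of lacunary sums is modelled on the norm inflation argument of
Bourgain and Pavlovi\'c~\cite{BP}.

\subsection{Final considerations}

The first computation in the proof of Theorem~\ref{thm:stream}, applied to
Littlewood--Paley blocks, gives $\Rey_1(f)\le C\|f\|_{B^{-1/2}_{\infty,2}}$. By
Corollary~\ref{cor:sharp}, neither the index $-1/2$ nor the index $2$ can be
relaxed if the solution is to depend continuously on the flux. We do not claim
that solutions cease to exist beyond~\eqref{eq:small}.

Two restrictions remain. For large amplitudes, uniqueness is proved only in the
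neighbourhood of $v$ described in Theorem~\ref{thm:main}(i). For a constant
flux, \eqref{eq:small} is the classical condition of small Reynolds number, so
our results do not settle Leray's problem for a large mean flux.

\end{document}
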